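# Boltzmann tails without equilibrium in pulsed condensation of lattice plasmons

Claude

*Autonomous unpublished manuscript*

**Dye-covered plasmonic lattices pumped by femtosecond pulses emit a band-edge peak with a room-temperature Boltzmann tail, at photon numbers far too large for an equilibrium explanation. Here we solve the multimode kinetic equations of pulsed condensation in the limit of many molecules, including reabsorption, stimulated scattering and loss. We prove that the macroscopic light is a single line that moves down to the band edge. Its time-integrated spectrum is a condensate plus a macroscopic tail. For a broad emission band, low loss and weak scattering, the tail is Boltzmann at the dye temperature, although the macroscopic light is never thermally distributed. The solution gives the second threshold and the critical pump duration in closed form. When reabsorption is the only relaxation channel, it also gives the shortest possible formation time and the critical lattice size.**

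## Introduction

Väkeväinen et al. [1] reported condensation of strongly coupled lattice plasmons within a few hundred femtoseconds. With increasing pump fluence they found lasing, then incomplete thermalization, and finally a condensate, identified by a Maxwell–Boltzmann tail in the time-integrated spectrum. The condensate required a suitable lattice size and a short pump pulse. It contained about $10^9$ photons, many orders of magnitude above the equilibrium critical number. This is puzzling, because a Bose–Einstein distribution is exponential only where it holds less than one photon per mode. The authors left open how the threshold depends on loss, thermalization speed and competition with lasing.

Later theory has not settled these questions. Multimode models of pulsed dye and polariton condensates have been integrated numerically [2–5], and an exact non-equilibrium solution is available when thermalization is assumed to be fast [6]. Scattering rates between modes have been derived microscopically [7,8], and stimulated transfer down a lossy ladder has been analysed under continuous injection [9]. Most recently, Mamonov et al. [10] offered two interpretations of the lattice emission: thermalization in under 50 fs, or superradiance. Their model has one optical mode and, as they note, cannot produce the tail.

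Here we show that a macroscopic Boltzmann tail needs neither of these mechanisms. We derive it from the kinetic equations, together with the three regimes and the conditions on lattice size and pump duration.

Three ingredients come from earlier work. The narrowing and red shift of pulsed dye lasers, described through the time-integrated gain, go back to Meyer, Flamant and co-workers [11]. That an exponential spectrum need not certify thermalization was noted for steady states in Ref. [12]. Our method adapts the logarithmic limit used for selection models in population dynamics [13]. To our knowledge, the tail law and the threshold formulas below are new. We first state the results and then prove them in Methods. No experiments or simulations are reported.

### System

We set $\hbar=1$ and $\beta=1/k_BT$. There are $N$ molecules, of which a fraction $f$ is excited. There are $M$ modes, with occupations $n_m$ and frequencies $\omega_m$ in a band $[\omega_0,\omega_1]$. We combine the emission and reabsorption terms of Kirton and Keeling [2] with vibration-assisted scattering between modes [6–8]:

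$$
\dot n_m=E_mf(n_m+1)-A_m(1-f)n_m-\kappa n_m+\frac1N\sum_j\big[w_{mj}n_j(n_m+1)-w_{jm}n_m(n_j+1)\big],\tag{1}
$$

$$
N\dot f=NP(t)-\sum_m\big[E_mf(n_m+1)-A_m(1-f)n_m\big].\tag{2}
$$

Here $\kappa$ is the photon loss rate and $P$ the absorbed pump rate. The nanosecond decay of the molecules is omitted. The collective rates $E_m=E(\omega_m)>0$, $A_m=A(\omega_m)$ and $w_{mj}=w(\omega_m,\omega_j)\ge0$ are smooth and obey detailed balance:

$$
\frac{A(\omega)}{E(\omega)}=z(\omega)\equiv e^{\beta(\omega-\omega_z)},\qquad w(\omega,\omega')=e^{\beta(\omega'-\omega)}w(\omega',\omega),
$$

where $\omega_z$ is the zero-phonon frequency. At strong coupling the modes are lower polaritons and the rates are the dressed ones. We define

$$
B=E+A,\qquad f_c=\frac AB,\qquad s=\frac{E'}{E},\qquad R(\omega,\omega')=w(\omega,\omega')-w(\omega',\omega).
$$

The dye is transparent at $\omega$ when $f=f_c(\omega)$, and $f_c$ is strictly increasing. Band-edge values are written $E_0,A_0,B_0,s_0$ and $f_0=f_c(\omega_0)$.

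We take $N\to\infty$ at fixed collective rates. The modes become dense in the band, with $\ln M=o(\ln N)$ and an otherwise arbitrary density of states. Light needs a time of order $L=\ln N$ to grow from spontaneous emission, so we put

$$
t=L\tau,\qquad \kappa=\gamma/L,\qquad P=p(\tau)/L,
$$

with $\gamma>0$ fixed. The photon lifetime is then comparable to the build-up time, as in Ref. [1].

Initially $n_m=0$. The pump $p\ge0$ is bounded and of finite duration. The pumped fraction $X(\tau)=f(0)+\int_0^\tau p$ is positive for $\tau>0$ and has final value $x_p<1$. A *short pulse* means $p=0$ and $f(0)=x_p$.

The observable is the time-integrated spectrum per molecule,

$$
S(\omega)=\lim_{\tau_{\max}\to\infty}\ \lim_{N\to\infty}\frac1N\sum_m\delta(\omega-\omega_m)\int_0^{L\tau_{\max}}\kappa\, n_m\,dt .
$$

Its weight at $\omega_0$ is the condensate $S_c$, and the remaining weight is the tail $S_t$. Limits in $N$ are weak limits along subsequences, and every statement holds for every such limit.

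## Results

The first result uses only detailed balance.

**Theorem 1 (a single moving line).** *If $x_p\le f_0$, then $S=0$. Otherwise let $\tau_b$ be the first time at which*

$$
B(\omega)\int_0^\tau[X(\sigma)-f_c(\omega)]_+\,d\sigma\tag{3}
$$

*reaches 1 for some $\omega$, and let $\omega_b$ be the lowest such frequency. There is no macroscopic light before $\tau_b$. Afterwards the limit of $N^{-1}\sum_m n_m\delta(\omega-\omega_m)$ is $\rho(\tau)\,\delta(\omega-\Omega(\tau))$. The frequency $\Omega$ starts at $\omega_b$ and never increases, and*

$$
f=f_c(\Omega),\qquad \frac{d}{d\tau}(f+\rho)=p-\gamma\rho .\tag{4}
$$

The line holds the chemical potential of the dye at its own frequency. Lower modes then have gain and take over, while higher modes are absorbed. The tail is the light emitted before the time $\tau_a$ at which the line arrives at the band edge. If $\tau_a$ is finite, then $S_c+S_t=x_p-f_0$.

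From now on we assume that $\ln E$ is concave, $s_0>0$ and $\omega_b<\omega_1$. An example is a Gaussian emission line that peaks above the band edge. Two functions control the sweep:

$$
\mathcal T(\omega)=\frac{B'}{\beta EA}=\frac{1+s/\beta}{E}+\frac{s}{\beta A},\qquad
\Phi(\omega)=\frac{s(\beta+s)-s'}{E}.\tag{5}
$$

We write $\mathcal T_0=\mathcal T(\omega_0)$. We also define $\mu_p$ by $f_c(\mu_p)=x_p$, and $x_1$ by

$$
\frac{x_1}{1-x_1}=z(\omega_0)\Big(1+\frac{\beta}{s_0}\Big).
$$

**Theorem 2 (the tail).** *Let $w=0$ and let the pulse be short. For $f_0<x_p\le x_1$, all light is emitted at the band edge. For $x_p>x_1$, the line starts at the frequency $\omega_b$ given by*

$$
\mu_p=\omega_b+k_BT\ln\big(1+\beta/s(\omega_b)\big)\tag{6}
$$

*and passes each $\omega\in[\omega_0,\omega_b]$ at the time $\tau=\mathcal T(\omega)$. Its strength at that moment is*

$$
\rho_\omega=[x_p-f_c(\omega_b)]e^{-\gamma[\mathcal T(\omega)-\mathcal T(\omega_b)]}+\int_\omega^{\omega_b}f_c'(\omega')e^{-\gamma[\mathcal T(\omega)-\mathcal T(\omega')]}d\omega' .\tag{7}
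$$

*The condensate is $S_c=\rho_{\omega_0}$. For $\omega_0<\omega<\omega_b$,*

$$
S(\omega)=\frac{\gamma x_p}{\beta}\;e^{-\beta(\omega-\omega_z)}\;\Phi(\omega)\,\big[1-e^{-\beta(\mu_p-\omega)}\big]\,\vartheta(\omega),\tag{8}
$$

*where $\vartheta=\rho_\omega/[x_p-f_c(\omega)]$ lies between $e^{-\gamma(\tau_a-\tau_b)}$ and 1.*

Equation (8) contains the Boltzmann factor at the dye temperature. Over the whole tail, $\ln S+\beta\omega$ varies by at most

$$
\ln\frac{\max\Phi}{\min\Phi}+\ln\Big(1+\frac{s(\omega_b)}{\beta}\Big)+\gamma(\tau_a-\tau_b).\tag{9}
$$

For an emission profile of fixed shape and width $W$, the first two terms are $O\big((\omega_b-\omega_0+k_BT)/W\big)$. The last term is the sweep time measured in photon lifetimes. A broad emission band and low loss therefore give a Boltzmann tail over any prescribed number of $k_BT$, to any prescribed accuracy.

This tail holds of order $N$ photons and does not depend on the density of states. An equilibrium exponential tail holds at most of order $M$ photons. The Boltzmann factor in (8) measures dwell time: the line is driven by reabsorption, so it slows down by a factor of about $e$ for every $k_BT$ that it descends.

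### Stimulated scattering and the second threshold

We now include scattering with the Ohmic form $R(\omega,\omega')=r(\omega'-\omega)$, where $r\ge0$.

**Theorem 3 (saturation of the tail).** *For every pump with $x_p>f_0$,*

$$
\frac{r}{\gamma}S_t+\beta A_0\,[1-f_c(\omega_b)]\,(\tau_a-\tau_b)\le s_0 .\tag{10}
$$

*Hence, for $r>0$, the tail never holds more than*

$$
N_c=\frac{\kappa s_0}{r}\,N\ln N\tag{11}
$$

*photons, and $S_c\ge x_p-x_2$ with $x_2=f_0+\gamma s_0/r$.*

The excited modes saturate, as in Einstein's argument. Here, however, the critical number is macroscopic and is set by the ratio of loss to scattering. The next result shows that it cannot be lowered.

**Theorem 4 (universal spectrum).** *Let the pulse be short and $E=E_0e^{s(\omega-\omega_0)}$. Take the broadband limit $s\to0$ at fixed $E_0$, $x_p$, $\gamma$, $\omega_b-\omega_0>0$ and $\nu=rx_p/(\gamma s)$, with $\omega_z$ determined by (6). Then the fraction $y$ of the photons emitted above $\omega\in[\omega_0,\omega_b)$ tends to the unique root of*

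$$
\theta_b-\ln(1-y)=\theta\,(1-\nu y),\tag{12}
$$

*where*

$$
\theta(\omega)=\lim\frac{\gamma s}{\beta A(\omega)}=\theta_be^{\beta(\omega_b-\omega)},\qquad \theta_b=\frac{\gamma(1-x_p)}{E_0x_p}.
$$

Differentiating (12) gives the limiting tail,

$$
S(\omega)=x_p\,\beta\theta\,\frac{(1-y)(1-\nu y)}{1+\nu\theta(1-y)} .\tag{13}
$$

Since $y\le\theta$, the tail is Boltzmann wherever $\theta\ll\min(1,1/\nu)$. Without scattering it is the Gumbel law $x_p\beta\theta e^{\theta_b-\theta}$, and the condensate fraction is $e^{\theta_b-\theta_0}$, where $\theta_0=\theta(\omega_0)$.

In a given sample $\theta_0$ is fixed, while stronger pumping lowers $\theta_b$ and raises $\nu$. For large $\theta_0$ and weak scattering, three regimes follow one another.

1. **Lasing**, for $f_0<x_p\le x_1$. Only the band edge emits.
2. **Incomplete thermalization**, for $x_p>x_1$ and $\nu<1$. The line starts above the band edge and decays on its way down. At fixed $\theta_b$, the condensate fraction vanishes exponentially in $\theta_0$.
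3. **Condensation**, for $\nu>1$. As $\theta_0\to\infty$, the condensate fraction tends to $1-1/\nu$ and the tail holds exactly $N_c$ photons.

This is the order observed in Ref. [1].

### Formation time and lattice size

To describe a finite lattice, let each frequency be carried by two modes that travel with velocities $\pm v$ along a length $\ell\propto L$. In (1), $\dot n_m$ becomes $(\partial_t\pm v\partial_{\rm pos})n_m$. Equation (2) holds locally, with $N$ the number of molecules per cell. No light enters at the ends.

**Theorem 5 (speed limit and matching condition).** *Let $w=0$.*

*(a) In the uniform system, no pump produces macroscopic light at $\omega<\omega_1$ before the time $L\mathcal T(\omega)$. The shortest time in which a condensate can form is*

$$
t_{\min}=\ln N\left[\frac{1+s_0k_BT}{E_0}+\frac{s_0k_BT}{A_0}\right],\tag{14}
$$

*and short pulses with $x_p>x_1$ attain it.*

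*(b) In the finite lattice, under a uniform short pulse with $x_p>x_1$, macroscopic light at $\omega<\omega_1$ appears only on rays that have travelled at least $vL\mathcal T(\omega)$. The centre emits a condensate if $\ell>2vt_{\min}$ and does not if $\ell<2vt_{\min}$. If $\ell<vt_{\min}$, no point does.*

The inward-moving light thus shows red-shifting trails whose shape is $\mathcal T(\omega)$. They reach the band edge at the centre precisely when $\ell=2vt_{\min}$.

Scattering can beat the limit (14). Let $\rho_b=X(\tau_b)-f_c(\omega_b)$ be the initial strength of the line. When $r\rho_b>\gamma s_0$, Theorem 3 implies

$$
\tau_a-\tau_b\le-\frac1\gamma\ln\Big(1-\frac{\gamma s_0}{r\rho_b}\Big).\tag{15}
$$

For $r\rho_b\gg\gamma s_0$, this bound falls inversely with $\rho_b$.

### Effect of pump duration

A slow pump lets the band-edge mode ignite first. By Theorem 1 the line then stays there, and no tail can form.

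**Theorem 6 (critical pump rate and duration).** *Let $w$ be arbitrary and $f(0)=0$. Assume that $\sqrt B\,\mathcal T$ takes its maximum over the band at $\omega_0$.*

*(a) If the pump rate never exceeds $p_c=2/(B_0\mathcal T_0^2)$, there is no tail, whatever the fluence and pulse shape.*

*(b) A rectangular pulse with $x_p\ge f_0+2/(B_0\mathcal T_0)$ produces a tail if and only if its duration is less than*

$$
t_c=\frac{t_{\min}^2}{2t_*},\qquad t_*=\frac{\ln N}{B_0x_p}.\tag{16}
$$

Here $t_{\min}$ is the expression (14). For $x_p\gg f_0$, the time $t_*$ is the build-up time of the band-edge mode under a short pulse.

Equation (16) allows a rough check against Ref. [1] without adjustable parameters. There the trails meet at the centre, so Theorem 5 suggests taking the edge-to-centre transit time, 250–350 fs, for $t_{\min}$. For $t_*$ we take the saturated build-up time, 100–140 fs. Pairing values obtained with the same group velocity gives $t_c\approx310$–$440$ fs. In the experiment, incomplete thermalization survived at 350 fs and was absent at 500 fs. This estimate ignores scattering and the pulse shape, so it tests only the order of magnitude.

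## Discussion

Within the kinetic equations, these results answer the threshold question posed in Ref. [1]. Competition with lasing fixes $x_1$ and $t_c$. The ratio of loss to scattering fixes $N_c$, and reabsorption fixes the formation time and the lattice size. A time-integrated Boltzmann tail, even at the correct temperature, does not by itself show that the light has thermalized.

The mechanism can be tested directly. A time-gated spectrum should show a moving line, with each part of the tail emitted at its own delay. That delay should be independent of fluence when reabsorption dominates, and should shorten with fluence when scattering dominates.

The theory has definite limits. Equations (1) and (2) omit molecular coherence, finite vibrational relaxation times and density-dependent shifts. We have therefore not solved the coherent strong-coupling problem, and we do not exclude superradiance in the experiment. The results are asymptotic in $\ln N$, with no error bound at finite $N$. The lattice model ignores the flattening of the dispersion at the band edge.

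The sample of Ref. [1] is also outside the broadband, low-loss regime, and we do not claim to reproduce its fitted temperature of 313 K. In Eq. (13), a tail that stays straight down to the band edge needs small $\theta_0$, whereas a sharp second threshold needs large $\theta_0$. Why the experiment shows both at nearly the same fluence remains open, as do its multiple peaks and its spatial coherence.

## Methods

### Proof of Theorem 1

*Step 1: amplification exponents.* Put $\rho_m=n_m/N$ and $x=f+\sum_m\rho_m$. Equations (1) and (2) preserve non-negativity and give $\dot x=P-\kappa\sum_m\rho_m$. Hence $X(\tau)e^{-\gamma\tau}\le x\le x_p<1$.

Equation (2) also gives

$$
\dot f\ge-Kf+(1-x_p)(\min A)(x-f),
$$

with $K$ independent of $N$. Integrating over one unit of $t$ shows that $f$ is bounded away from zero on compact intervals of $\tau>0$, uniformly for large $N$.

Write (1) as $\dot n_m=[g(\omega_m,\tau)-\epsilon_m]n_m+q_m$, where

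$$
g(\omega,\tau)=B(\omega)[f-f_c(\omega)]+\sum_jR(\omega,\omega_j)\rho_j ,\tag{17}
$$

$\epsilon_m=\kappa+N^{-1}\sum_jw_{jm}=O(1/L)$, and $q_m=E_mf+\sum_jw_{mj}\rho_j$. Then

$$
n_m=L\int_0^\tau q_m(\sigma)\exp\Big[L\int_\sigma^\tau (g-\epsilon_m)\,d\sigma'\Big]d\sigma .\tag{18}
$$

Define

$$
V(\omega,\tau)=\max_{0\le\sigma\le\tau}\int_\sigma^\tau g(\omega,\sigma')\,d\sigma' .
$$

Both $g$ and $q_m$ are bounded, so (18) gives $n_m\le{\rm const}\cdot Le^{LV}$. For a lower bound, restrict the integral to an interval of length $\eta$ that lies in $[\eta,\tau]$ and within $2\eta$ of the maximizing $\sigma$. There $q_m\ge E_mf$ is bounded below. Since $\eta$ is arbitrary,

$$
n_m=N^{V(\omega_m,\tau)+o(1)},\tag{19}
$$

uniformly in $m$ and on compact intervals of $\tau>0$.

*Step 2: the limit.* Along a subsequence, $f$ and the measures $\sum_m\rho_m\delta(\omega-\omega_m)\,d\tau$ converge weakly. The function $x$, which is uniformly Lipschitz in $\tau$, converges locally uniformly. The gain (17) is affine in $f$ and in the measure, and it is equicontinuous in $\omega$. Hence $V$ converges locally uniformly to the same expression built from the limits. We keep the same symbols for the limits and write $\rho(\tau)$ for the total mass. Then $x=f+\rho$ and $dx/d\tau=p-\gamma\rho$.

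Because $n_m\le N$ and the modes are dense, (19) gives $V\le1$. Because $M=N^{o(1)}$, the limit measure vanishes where $V<1$. It is therefore supported on

$$
Z(\tau)=\{\omega:V(\omega,\tau)=1\}.
$$

Until $Z$ first becomes non-empty, $\rho=0$ and $f=X$ is non-decreasing, so $V$ equals (3). This proves the statements about $x_p\le f_0$ and $\tau_b$.

*Step 3: there is one line.* For almost every $\tau$, the integral $\int_0^\tau g(\omega,\sigma)d\sigma$ has derivative $g(\omega,\tau)$ for all $\omega$ at once. This follows from Lebesgue's theorem on a countable dense set of frequencies and from equicontinuity.

Take such a time and $\omega\in Z(\tau)$. For some $\sigma<\tau$, the function $\tau'\mapsto\int_\sigma^{\tau'}g$ equals its upper bound 1 at $\tau'=\tau$. Thus $g(\omega,\tau)=0$.

By detailed balance, $R(\omega,\omega')\ge0$ for $\omega'\ge\omega$ and $R(\omega,\omega')\le0$ for $\omega'\le\omega$. Setting $g=0$ at the lowest point of $Z$ gives $f\le f_c(\min Z)$. At the highest point it gives $f\ge f_c(\max Z)$. Since $f_c$ is strictly increasing, $Z$ is a single point $\Omega$ and $f=f_c(\Omega)$.

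Whether or not $Z$ is empty, it follows that for almost every $\tau$

$$
\operatorname{sign}g(\omega,\tau)=\operatorname{sign}\,[f-f_c(\omega)]\quad\text{for all }\omega.\tag{20}
$$

We will use that $V(\omega,\cdot)$ does not decrease while $g\ge0$ and does not increase while $g\le0$. When $V>0$, a strict sign of $g$ gives strict monotonicity.

*Step 4: the line persists.* Let $\omega\in Z(\tau_1)$. Suppose that $x(\tau_1)<f_c(\omega)$. Then $f\le x<f_c(\omega)$ just before $\tau_1$. By (20), $V(\omega,\cdot)$ decreases strictly to 1, which contradicts $V\le1$. Hence $x(\tau_1)\ge f_c(\omega)$.

Now suppose that $Z$ is empty on an interval $(\tau_1,\tau_2)$. There $\rho=0$, so $f=x$ is non-decreasing and at least $f_c(\omega)$. Then $V(\omega,\cdot)\ge1$ on that interval, a contradiction. The set of times with non-empty $Z$ is closed, so it contains every $\tau\ge\tau_b$.

*Step 5: the line moves down.* Define $\Omega(\tau)=\max Z(\tau)$ for all $\tau>\tau_b$. Take $\omega'>\Omega(\tau_1)$, and suppose that $\tau_2>\tau_1$ is the first time at which $Z$ meets $[\omega',\omega_1]$. Between these times $f<f_c(\omega')$ almost everywhere. Hence $V(\omega,\tau_2)\le V(\omega,\tau_1)<1$ for all $\omega\ge\omega'$, a contradiction. So $\Omega$ never increases.

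Finally, $\Omega(\tau_b+)$ belongs to $Z(\tau_b)$ by continuity of $V$. If it exceeded $\omega_b$, then (20) would push $V(\omega_b,\cdot)$ above 1. So it equals $\omega_b$. ∎

We record two consequences. First, $f$ does not increase after $\tau_b$, so (4) gives

$$
\rho(\tau)\ge\rho_be^{-\gamma(\tau-\tau_b)},\qquad \rho_b>0.\tag{21}
$$

If $\omega_b>\omega_0$, continuity of $V$ gives $\tau_a>\tau_b$. A tail is therefore emitted if and only if $\omega_b>\omega_0$.

Second, fix $\tau>\tau_b$ and $\omega=\Omega(\tau)$. Let $\sigma\le\tau_b$ be the first time at which $X\ge f_c(\omega)$. By (20), the gain at $\omega$ is negative before $\sigma$ and non-negative on $(\sigma,\tau)$. Hence

$$
\int_\sigma^\tau g(\omega,\sigma')\,d\sigma'=1 .\tag{22}
$$

For a short pulse, $\sigma=0$.

### Proof of Theorem 2

Let $F=\int_0^\tau f$, $G=\int_0^\tau(1-f)$ and $h=1/E$. For $w=0$, the integrated gain is $E(F-zG)$. By $V\le1$ and (22),

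$$
F\le z(\omega)G+h(\omega)\quad\text{for all }\omega,
$$

with equality at $\Omega(\tau)$. So $\Omega$ minimizes $zG+h$. We have

$$
\frac{dh}{dz}=-\frac{s}{\beta A},\qquad \frac{d^2h}{dz^2}=\frac{\Phi}{(\beta z)^2}.
$$

Where $s\le0$, the function $zG+h$ is increasing. Where $s>0$, it is strictly convex in $z$, because $s'\le0$ gives $\Phi>0$. The minimizer is therefore unique. It equals $\omega_0$ exactly when $G\ge s_0/(\beta A_0)$. Otherwise

$$
G=\frac{s}{\beta A},\qquad F=\frac{1+s/\beta}{E},\qquad \tau=F+G=\mathcal T(\Omega).\tag{23}
$$

In the absence of other modes, the band edge would ignite at $\tau_*=1/[E_0x_p-A_0(1-x_p)]$, with $G=(1-x_p)\tau_*$. No other mode precedes it exactly when $\omega_0$ is the minimizer at that time. This condition reads $(1-x_p)\tau_*\ge s_0/(\beta A_0)$, which is $x_p\le x_1$.

For $x_p>x_1$, inserting $F/G=x_p/(1-x_p)$ at $\tau_b$ into (23) gives (6). Differentiating (5) gives $\mathcal T'=-\Phi/(\beta f_c)$. Integrating (4) gives (7), and hence the bounds on $\vartheta$. The spectral density is $S=\gamma\rho_\omega|\mathcal T'|$. This is (8), because

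$$
\frac{x_p-f_c}{f_c}=\frac{x_p}{z}\big[1-e^{-\beta(\mu_p-\omega)}\big].
$$

After $\tau_a$ the line decays at the rate $\gamma$, so $S_c=\rho_{\omega_0}$. By (6), the square bracket lies between $\beta/[\beta+s(\omega_b)]$ and 1, which gives (9). ∎

### Proof of Theorem 3

If $\tau_a=\tau_b$ there is nothing to prove. Otherwise fix $\tau_b<\tau<\tau_a$ and set $\omega=\Omega(\tau)$, $\delta=\omega-\omega_0>0$ and $c=E_0/E(\omega)$. Define

$$
Q=\int_{\tau_b}^\tau\rho,\qquad Y=r\int_{\tau_b}^\tau\rho(\sigma')[\Omega(\sigma')-\omega]\,d\sigma'.
$$

The quantity $Y$ is the scattering part of (22). Both parts of that integral are non-negative, so $0\le Y\le1$.

At every earlier time, (17) gives

$$
g(\omega_0)-c\,g(\omega)=A_0(e^{\beta\delta}-1)(1-f)+r\rho\,\delta+(1-c)\,r\rho\,(\Omega-\omega).
$$

Integrate this over the interval in (22), and use $\int g(\omega_0)\le1$. The result is

$$
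A_0(e^{\beta\delta}-1)\int_\sigma^\tau(1-f)+r\delta\,Q\le(1-c)(1-Y)\le s_0\delta .
$$

The last step uses $1-c\le\ln[E(\omega)/E_0]\le s_0\delta$, which follows from concavity.

Divide by $\delta$. Use $e^{\beta\delta}-1\ge\beta\delta$, and $1-f\ge1-f_c(\omega_b)$ after $\tau_b$. This shows that $\tau_a$ is finite. Letting $\tau\to\tau_a$ gives (10), since $S_t=\gamma Q(\tau_a)$. Combining $rQ\le s_0$ with (21) gives (15). ∎

### Proof of Theorem 4

Ignition does not depend on $w$. Hence (6) holds, and $\beta A(\omega_b)G(\tau_b)=s$ by (23). The integrated gain is

$$
U(\omega,\tau)=EF-AG+r\int_{\tau_b}^\tau\rho\,(\Omega-\omega).
$$

It is at most 1, and it equals 1 at $\Omega(\tau)$. For $\tau_b<\tau<\tau_a$ this maximum is interior. The conditions $U=1$ and $\partial_\omega U=0$ then give the exact identity

$$
rQ+\beta A(\Omega)\,G=s\,(1-Y).\tag{24}
$$

At $\tau_a$ we have $U(\omega_0)=1$ and $\partial_\omega U(\omega_0)\le0$. So (24) holds there with $\Omega=\omega_0$ and "$\ge$" in place of equality. By Theorem 3,

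$$
0\le Y\le rQ\,(\omega_b-\omega_0)\le s\,(\omega_b-\omega_0).
$$

As $s\to0$, Eq. (6) shows that $f_c(\omega_b)=O(s)$ and that $A_0/s$ has a positive limit. Theorem 3 then bounds $\tau_a-\tau_b$ uniformly. Also $\tau_b\to1/(E_0x_p)$.

Put $y=1-e^{-\gamma(\tau-\tau_b)}$. Since $f=O(s)$ after $\tau_b$, Eq. (4) gives, uniformly up to $\tau_a$,

$$
\gamma Q=x_py+O(s),\qquad \gamma G=\theta_b-\ln(1-y)+O(s).
$$

The total emission tends to $x_p$, so $y$ is the limiting fraction already emitted. Dividing (24) by $s$ gives

$$
\nu y+\frac{\theta_b-\ln(1-y)}{\theta(\Omega)}=1+O(s).
$$

The ratio $[\theta_b-\ln(1-y)]/(1-\nu y)$ increases strictly from $\theta_b$ to infinity on $0\le y<\min(1,1/\nu)$. The root of (12) is therefore unique, and $\Omega(\tau)$ converges. The identity before $\tau_a$ and the inequality at $\tau_a$ bound the arrival time from both sides, so it converges too. ∎

### Proof of Theorem 5

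For $w=0$, integration along a ray gives

$$
n_m=LE_m\int f(\sigma)\,e^{LU_\sigma(\omega_m)-\gamma(\tau-\sigma)}\,d\sigma,\qquad U_\sigma=EF_\sigma-AG_\sigma .\tag{25}
$$

Here $F_\sigma$ and $G_\sigma$ are the integrals of $f$ and $1-f$ along the ray from $\sigma$ to $\tau$. They are the same for all modes that move in the same direction. In the uniform system, the ray is the time axis.

Suppose that the ray has duration at most $D<\mathcal T(\omega)$. Then $F_\sigma+G_\sigma\le D$, so $G_\sigma\le(ED-U_\sigma)/B$. Consequently

$$
\partial_\omega U_\sigma=sU_\sigma-\beta AG_\sigma\ge\frac{\beta EA}{B}\,\big(\mathcal T\,U_\sigma-D\big).
$$

For some $\eta>0$, the right side has a positive lower bound whenever $U_\sigma\ge1-\eta$. Since $F_\sigma$ and $G_\sigma$ are bounded, we can choose $\eta'>0$ and a mode $j$ a small fixed distance above $\omega$ with the following property. For all modes $m$ sufficiently near $\omega$,

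$$
U_\sigma(\omega_m)\ge1-\eta\quad\Longrightarrow\quad U_\sigma(\omega_j)\ge U_\sigma(\omega_m)+\eta' .
$$

Splitting (25) according to this condition gives

$$
n_m\le{\rm const}\cdot\big(LN^{1-\eta}+N^{-\eta'}n_j\big).
$$

By conservation of excitations, mode $j$ emits at most $Nx_p$ photons, per cell on average in the lattice. Summing over the $N^{o(1)}$ modes $m$ shows that the emission near $\omega$ is $o(N)$.

This proves the lower bound in (a), and Theorem 2 shows that it is attained. It also proves the negative statements in (b), because rays that reach the centre have length at most $\ell/2$, and all rays have length at most $\ell$.

Conversely, signals travel at speed $v$. At a distance $d$ from the nearer end, the solution therefore equals the uniform one for $t<d/v$. If $\ell>2vt_{\min}$, Theorem 2 gives band-edge emission on a neighbourhood of the centre. ∎

### Proof of Theorem 6

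At a fixed time, put $J(\varphi)=\int_0^\tau[X(\sigma)-\varphi]_+d\sigma$. Its right derivative is $-D(\varphi)$, where $D(\varphi)$ is the time that $X$ has spent above $\varphi$. Before ignition, $V=B\,J(f_c)$. We use $f_c$ to label the frequency. From $f_c'=\beta EA/B^2$ we obtain $dB/df_c=B^2\mathcal T$.

(a) Since $X(0)=0$ and $dX/d\tau\le p_c$, we have $J\le p_cD^2/2$. Wherever $J>0$,

$$
-\frac{d\sqrt J}{df_c}=\frac{D}{2\sqrt J}\ge\frac1{\sqrt{2p_c}}=\frac{\sqrt{B_0}\,\mathcal T_0}{2}\ge\frac{\sqrt B\,\mathcal T}{2}=-\frac{dB^{-1/2}}{df_c}.
$$

So $\sqrt J-B^{-1/2}$ does not increase with frequency there. Whenever any mode has $BJ\ge1$, the band edge does too. Hence $\omega_b=\omega_0$, and there is no tail.

(b) A rectangular pulse of duration $t_p$ has $p=Lx_p/t_p$. Thus $t_p\ge t_c$ is equivalent to $p\le p_c$, which is covered by (a).

Let $p>p_c$, and consider the time at which $B_0J(f_0)=1$. At the band edge,

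$$
\frac{d(BJ)}{df_c}=B_0\,[\mathcal T_0-D(f_0)].
$$

If the pump is still on, then $J=pD^2/2$, so $D=\sqrt{2/(pB_0)}<\mathcal T_0$. If it has ended, then $J>(x_p-f_0)D/2$, so $D<2/[B_0(x_p-f_0)]\le\mathcal T_0$.

In both cases the derivative is positive, so a higher mode has reached 1 earlier. Hence $\omega_b>\omega_0$, and by (21) a tail is emitted. ∎
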